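# A short proof of the structure theorem for cohomogeneity one RCD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corro, Núñez-Zimbrón and Santos-Rodríguez determined the topology of RCD spaces with a cohomogeneity one action. They also showed that, in the non-collapsed case, the cone fibres are cones over RCD spaces. We give a short proof of the full theorem. The topological part is read off from a single curve normal to the orbits. For the non-collapsed part, we show by barycentric subdivision that the link of a singular orbit is a homotopy retract of a cross-section of a tangent cone. Myers' theorem then finishes the proof.

## 1. Introduction

Let $(X,d,\mathfrak m)$ be an $\mathsf{RCD}(\kappa,N)$ space with $N<\infty$ and $\operatorname{supp}\mathfrak m=X$. Such a space is proper and geodesic. It is *non-collapsed* if $\mathfrak m=\mathcal H^N$.

Let a compact Lie group $G$ act on $X$ by measure-preserving isometries, with quotient map $\pi\colon X\to X^*$. The group need not be connected or act effectively. The action has *cohomogeneity one* if $X^*$ is one-dimensional. Then $X^*$ is a segment, a ray, a circle or a line [GKMS, KL]. Orbits over endpoints are called *singular*. We write $C(L)$ for the infinite cone over $L$, and $C_a(L)$ for the closed cone of radius $a$.

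**Theorem** ([CNS, Theorem A]). *Suppose the action has cohomogeneity one. There are closed subgroups $H$, and $K_\pm\supset H$ in (a) or $K\supset H$ in (b), such that the following hold.*

*(a) If $X^*$ is a segment, then $X$ is equivariantly homeomorphic to the union of the cone bundles $G\times_{K_\pm}C_1(K_\pm/H)$ over the singular orbits $G/K_\pm$, glued along their common boundary $G/H$.*

*(b) If $X^*$ is a ray, then $X$ is equivariantly homeomorphic to the cone bundle $G\times_K C(K/H)$.*

*(c) If $X^*$ is a circle, then $\pi$ is a fibre bundle with fibre $G/H$ and structure group $N_G(H)/H$.*

*(d) If $X^*$ is a line, then $X$ is equivariantly homeomorphic to $G/H\times\mathbb R$.*

*(e) Suppose $X$ is non-collapsed. Let $G/K$ be a singular orbit in (a) or (b), and put $n=N-\dim(G/K)-1$. Then the link $L=K/H$ carries an $\mathsf{RCD}(n-1,n)$ structure. Thus the cone fibre admits the structure of a metric cone over an $\mathsf{RCD}(n-1,n)$ space.*

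As usual for cross-sections of cones, $\mathsf{RCD}(-1,0)$ means one point, or two points at distance $\pi$. For $n\ge1$, the structure we obtain in (e) is a $K$-invariant Riemannian metric with its volume measure.

### Previous work

The models for the theorem are due to Mostert [M] for manifolds and to Galaz-García and Searle [GS] for Alexandrov spaces. Galaz-García, Kell, Mondino and Sosa obtained partial results for RCD spaces [GKMS, Corollary 1.4]. Navarro, Pan and Zhu [NPZ, §3] derive (b) for circle actions from Deng's non-branching theorem, which we do not use.

The only proof of the whole theorem that I know is the one in [CNS]. For (a)–(d), it lifts Wasserstein geodesics from the quotient and proves a slice theorem. For (e), it takes equivariant Gromov–Hausdorff limits of $G$ and $K$ and shows that the limit of $K$ acts with cohomogeneity one on a factor of the tangent cone. It then matches radial geodesics to construct a homeomorphism between that factor and the slice.

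### What is new

The new point is that **the slice need not be identified with any part of the tangent cone**. Since $L$ is homogeneous, (e) depends only on its dimension, its components and its fundamental group. To control the last two, it suffices to factor the identity of $L$, up to homotopy, through a cross-section $Z$ of a tangent cone. One elementary subdivision argument, Lemma 3, gives both this factorization and the dimension of $L$.

The proof therefore needs no slice theorem, no comparison of $K$ with a limit group, and no Reifenberg or topological stability theorem. It also does not quote the fact that $X$ has topological dimension $N$.

Some ingredients are borrowed. Lemma 1 is a compressed form of the averaging argument in [CNS, §3]. Lemma 2 parallels the description of the tangent cone in [CNS, §4] and uses the standard cone-splitting principle. Iterating over almost Euclidean scales is in the spirit of Reifenberg and of Cheeger–Colding [CC]. Building maps between nearby spaces simplex by simplex is familiar from [P].

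### Quoted results

Parts (a)–(d) use only (F1).

**(F1)** RCD spaces are essentially non-branching [RS]. That is, an optimal geodesic plan between absolutely continuous probability measures with finite second moments is concentrated on a set of geodesics $[0,1]\to X$, no two of which agree on a nontrivial initial interval.

**(F2)** Let $(X_i,p_i)$ be non-collapsed $\mathsf{RCD}(\kappa_i,N)$ spaces with $\kappa_i\to0$. Convergence is in the pointed Gromov–Hausdorff sense. By [DG, Theorems 1.3 and 1.6]:

- If $(X_i,p_i)\to(Y,p)$, then $\mathcal H^N(B_r(p_i))\to\mathcal H^N(B_r(p))$ for all $r$.
- If $\liminf\mathcal H^N(B_r(p_i))\ge\omega_Nr^N$ for all $r$, then $(X_i,p_i)\to(\mathbb R^N,0)$.

We also use the Bishop–Gromov inequality [St].

**(F3)** A tangent cone $Y$ of a non-collapsed $\mathsf{RCD}(\kappa,N)$ space is a metric cone and a non-collapsed $\mathsf{RCD}(0,N)$ space [DG]. It splits as $\mathbb R^l\times W$, where $W$ contains no line [G]. Suppose $Y=\mathbb R^j\times C(Z)$, and put $q=N-j-1$. Then either $q=0$ and $Z$ has one or two points, or $q\ge1$ and $Z$ is a compact non-collapsed $\mathsf{RCD}(q-1,q)$ space ([K, Theorem 1.2], with [DG, KM] for non-collapsedness).

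**(F4)** A finite-dimensional RCD space with a transitive isometry group is isometric to a smooth Riemannian manifold [Sa, Proposition 5.14]. A closed connected Riemannian $q$-manifold with its volume measure is $\mathsf{RCD}(q-1,q)$ if and only if $\mathrm{Ric}\ge q-1$ [St].

## 2. Proof of (a)–(d)

With the distance between orbits, $X^*$ is a complete geodesic space. So it is isometric to $[0,\ell]$, $[0,\infty)$, $\mathbb R$ or $\mathbb R/\ell\mathbb Z$. In the first three cases let $J=X^*$ and $c=\mathrm{id}$. In the last case let $c\colon J=\mathbb R\to X^*$ be the covering map.

A *normal curve* is a 1-Lipschitz map $\gamma\colon J\to X$ with $\pi\gamma=c$. It is a minimizing geodesic on every interval on which $c$ is isometric. Normal curves exist: a shortest path from a point to a nearby orbit lifts the corresponding arc of $X^*$, and we can concatenate such paths.

**Lemma 1.** *Two normal curves that agree at an interior point of $J$ are equal.*

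*Proof.* Suppose $\gamma(s)=\gamma'(s)$ with $s$ interior, and suppose the curves differ somewhere, say to the right of $s$. Increase $s$ to $\inf\{t>s:\gamma(t)\neq\gamma'(t)\}$, and redefine $\gamma'$ to equal $\gamma$ to the left of $s$. Choose open intervals $I_0<s<I_1$, inside one bounded interval on which $c$ is isometric, such that $\gamma\ne\gamma'$ throughout $I_1$. Let $\mu_j$ be the normalized restriction of $\mathfrak m$ to $\pi^{-1}(c(I_j))$.

Make three independent random choices:

- $(t_0,t_1)\in I_0\times I_1$, according to an optimal coupling of $\pi_\#\mu_0$ and $\pi_\#\mu_1$;
- $g\in G$, according to Haar measure;
- $\sigma\in\{\gamma,\gamma'\}$, by a fair coin.

The point $g\sigma(t_j)$ has law $\mu_j$, because a $G$-invariant measure is determined by its projection to $X^*$ (average a test function over $G$). The law of the geodesic $g\sigma|_{[t_0,t_1]}$, reparametrized on $[0,1]$, is an optimal plan. Indeed, its cost equals the optimal cost in $X^*$, and $\pi$ is 1-Lipschitz.

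Any set of full measure for this plan contains both $g\gamma|_{[t_0,t_1]}$ and $g\gamma'|_{[t_0,t_1]}$ for almost every $(g,t_0,t_1)$. These two geodesics agree initially and have different endpoints. This contradicts (F1). ∎

Fix a normal curve $\gamma$ and let $H=\{g\in G:g\gamma=\gamma\}$. By Lemma 1, applied to $\gamma$ and $g\gamma$, the isotropy group of $\gamma(t)$ is $H$ for every interior $t$. Consider
$$\Phi\colon G/H\times J\to X,\qquad \Phi(gH,t)=g\gamma(t).$$
Let $I$ be a compact interval in the interior of $J$ on which $c$ is injective. Then $\Phi\colon G/H\times I\to\pi^{-1}(c(I))$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. This proves (d).

In the circle case, write $\gamma(\ell)=\nu\gamma(0)$ with $\nu\in G$. Lemma 1 gives $\gamma(t+\ell)=\nu\gamma(t)$ for all $t$. Hence $\nu H\nu^{-1}=H$ and $\Phi(gH,t+\ell)=\Phi(g\nu H,t)$. So the local trivializations given by $\Phi$ differ by powers of $\nu H\in N_G(H)/H$. This proves (c).

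Now let $0$ be an endpoint of $J$, and let $K\supset H$ be the isotropy group of $\gamma(0)$. For every interior point $a$ of $J$, the map
$$G\times_KC_a(K/H)\to\pi^{-1}[0,a],\qquad [g,[kH,t]]\mapsto gk\gamma(t)\tag{1}$$
is an equivariant continuous bijection of compact Hausdorff spaces, hence a homeomorphism. Letting $a\to\infty$ proves (b). Applying (1) at both ends of $[0,\ell]$ with $a=\ell/2$ proves (a). ∎

## 3. The tangent cone

From now on $X$ is non-collapsed and $0$ is an endpoint of $J$. Put $x=\gamma(0)$, $K=G_x$ and $L=K/H$.

Choose $r_i\to0$ such that the spaces $X_i=(X,d/r_i)$, pointed at $x$, converge to a tangent cone $(Y,o)$. We regard all $X_i$ and $Y$ as subsets of one proper metric space realizing the convergence. From now on, $d$ denotes the metric of that space.

After passing to a subsequence, the 1-Lipschitz functions $\rho_i=d(\cdot,Gx)$ on $X_i$ converge to a function $\rho$ on $Y$. Put
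$$V=\rho^{-1}(0),\qquad Z=\{y\in Y:\ d(o,y)=\rho(y)=1\}.$$
The Arzelà–Ascoli theorem gives two properties.

**(i)** *Every $y\in Y$ lies on a unit-speed ray $\sigma$ with $\rho(\sigma(t))=t$ for all $t\geq0$.* To see this, take a limit of normal curves through points $y_i\to y$. In particular, $\rho=d(\cdot,V)$ and $Y\neq V$.

**(ii)** *If $\rho(y)=\rho(y')$, then some isometry of $Y$ preserving $\rho$ takes $y$ to $y'$.* Indeed, given $y_i\to y$ and $y_i'\to y'$, there are $g_i\in G$ with $d(g_iy_i,y_i')=|\rho_i(y_i)-\rho_i(y_i')|\to0$. Take a subsequential limit of the $g_i$.

**Lemma 2.** *With its angular metric, $Z$ is either one or two points, or a closed connected Riemannian manifold of dimension $q\ge1$ with $\mathrm{Ric}\ge q-1$. Moreover, $Y\setminus V$ is locally isometric to a smooth Riemannian $N$-manifold.*

*Proof.* Recall that a geodesic in a metric product projects to a constant-speed geodesic in each factor. Write $Y=\mathbb R^l\times W$ as in (F3), and let $E$ be the copy of $\mathbb R^l$ through $o$.

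First, $V\subset E$. Let $v\in V\setminus\{o\}$. By (ii), $Y$ is also a cone with vertex $v$, so the segment from $v$ to $o$ extends beyond $o$ as a shortest path. Dilating about $o$ extends this path to a line. The line projects to a point of $W$, so $v\in E$.

Next, $V$ is a linear subspace. For $y\in E\setminus V$, the ray $\sigma$ in (i) has two points in $E$, so it lies in $E$. The balls $B_t(\sigma(t))\cap E$ miss $V$, and their union is an open half-space containing $y$. Thus $V$ is an intersection of closed half-spaces, and is convex. It is homogeneous by (ii), so it has no relative boundary. Hence it is a linear subspace.

We can now write $Y=V\times Y'$ with $Y'=V^\perp\times W$. The factor $\{0\}\times Y'$ is the set where $d(o,\cdot)=\rho$. It is a union of rays from $o$, so it is the cone $C(Z)$.

An isometry from (ii) taking $z\in Z$ to $z'\in Z$ fixes $o$, since $o$ is the unique nearest point of $V$ to both. So it preserves $Z$, and $Z$ is homogeneous. Both assertions now follow from $Y=V\times C(Z)$, (F3) and (F4). ∎

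## 4. Filling simplices

Let $f$ be a map from the vertices of a simplicial complex to a metric space. For a simplex $\Delta$, write $D(\Delta)$ for the diameter of the image of its vertex set.

**Lemma 3.** *For each compact $A\subset Y\setminus V$ there is $\delta>0$ such that the following holds for all large $i$. Let $P$ be a finite simplicial complex of dimension at most $N$. Let $f$ send its vertices to points of $X_i$ within $\delta$ of $A$, with $D(\Delta)\le\delta$ for all $\Delta$. Then $f$ extends to a continuous map $P\to X_i$ with*
$$\operatorname{diam}f(\Delta)\le(2N+3)\,D(\Delta)\quad\text{for all }\Delta.$$

*Proof.* A *centre* of a nonempty finite list $S$ of points of $X_i$ is any minimizer of $\sum_{p\in S}d(p,\cdot)^2$. Centres exist by properness. Fix $0<\eta<d(A,V)$ and put $\theta=\frac{N+1}{N+2}$.

*Claim.* There is $\delta>0$ such that the following holds for all large $i$. Let $S$ be a list of at most $N+1$ points of $X_i$ within $\eta$ of $A$, with $\operatorname{diam}S\le\delta$. If $b$ is a centre of $S$ and $b'$ is a centre of a sublist, then
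$$d(b,b')\le\theta\operatorname{diam}S.\tag{2}$$

In $\mathbb R^N$, centres are barycentres, and (2) holds with the smaller constant $\frac N{N+1}$. Suppose the claim fails. Then along a subsequence there are counterexamples $S_i\subset X_i$ with $0<s_i=\operatorname{diam}S_i\to0$, and points $p_i\in S_i$ converging to some $p\in Y\setminus V$. For all $R,r>0$, Bishop–Gromov and (F2) give
$$\liminf_{i\to\infty}\frac{\mathcal H^N(B_{Rs_i}(p_i))}{\omega_N(Rs_i)^N}\ \ge\ \frac{\mathcal H^N(B_r(p))}{\omega_Nr^N}.$$
The right side tends to $1$ as $r\to0$, by Lemma 2. So (F2) gives $(s_i^{-1}X_i,p_i)\to(\mathbb R^N,0)$.

A centre of a sublist of $S_i$ lies within $\sqrt N s_i$ of each point of that sublist. So in the rescaled spaces the lists and their centres subconverge. The limits of the centres minimize the limiting sums, so they are barycentres. They are at least $\theta$ apart, while the limiting list has diameter $1$. This contradicts the Euclidean bound and proves the claim.

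Decrease $\delta$ so that $(N+2)\delta\le\eta$. Extend $f$ to the vertices of the barycentric subdivision by sending the barycentre of each simplex to a centre of the images of its vertices. The vertices of a new simplex $\Delta'\subset\Delta$ correspond to a chain of faces of $\Delta$. So (2) gives $D(\Delta')\le\theta D(\Delta)$. Applied to one-point sublists, (2) also shows that each new value on $\Delta$ lies within $\theta D(\Delta)$ of an old one.

Repeat this indefinitely. Every value assigned on $\Delta$ lies within
$$(\theta+\theta^2+\cdots)D(\Delta)=(N+1)D(\Delta)$$
of the image of a vertex of $\Delta$. In particular, all values stay within $\eta$ of $A$, so the claim applies at every stage. The values assigned on $\Delta$ form a set of diameter at most $(2N+3)D(\Delta)$.

The same bound holds for the simplices of the $m$-th subdivision, for which $D\le\theta^m\delta$. Hence $f$ is uniformly continuous on the dense set of all subdivision vertices, and it extends to $P$. ∎

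**Corollary 4.** *Let $P$ be a compact polyhedron of dimension at most $N$. Every continuous map $u\colon P\to Y\setminus V$ is a uniform limit of continuous maps $u_i\colon P\to X_i$.*

*Proof.* Given a small $\varepsilon>0$, triangulate $P$ so that $\operatorname{diam}u(\Delta)<\varepsilon$ for all $\Delta$. For large $i$, send each vertex $v$ to a point of $X_i$ within $\varepsilon$ of $u(v)$. Lemma 3 with $A=u(P)$ gives an extension within $(6N+11)\varepsilon$ of $u$. Let $\varepsilon\to0$ slowly as $i\to\infty$. ∎

## 5. Proof of (e)

### Step 1: $\dim L=n$

The part $X^\circ$ of $X$ over the interior of $J$ is a manifold of dimension $\dim(G/K)+\dim L+1$. So we must show that $\dim X^\circ=N$.

Topological dimension is at most Hausdorff dimension [HW, Chapter VII], so $\dim X^\circ\le N$. For the converse, apply Corollary 4 to an embedding $u\colon[0,1]^N\to Y\setminus V$. For large $i$, the map $u_i$ takes values in $X^\circ$ and sends opposite faces of the cube to disjoint compact sets.

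If $\dim X^\circ<N$, the image of $u_i$ has arbitrarily fine finite closed covers of multiplicity at most $N$. Pulling back a fine one gives a cover of the cube of multiplicity at most $N$ in which no set meets two opposite faces. Lebesgue's covering theorem [HW, Chapter IV] says that no such cover exists. So $\dim X^\circ=N$.

### Step 2: the identity of $L$ factors through $Z$ up to homotopy

The cone bundle (1) is trivial near $x$. So there are a neighbourhood $O$ of $x$ in $X$ and a continuous map
$$R\colon O\setminus Gx\to L\quad\text{with}\quad R(k\gamma(t))=kH\quad\text{for all }k\in K\text{ and small }t>0.$$
Let $U_i=\{y\in X_i:d(y,Z)\le\frac12\}$. For large $i$ we have $\rho_i\ge\frac14$ and $d(x,\cdot)\le2$ on this compact subset of $X_i$. Since $r_i\to0$, it follows that $R$ is defined on $U_i$ for large $i$.

We use three sequences of continuous maps.

- Define $\iota_i\colon L\to X_i$ by $\iota_i(kH)=k\gamma(r_i)$. Then $R\iota_i=\mathrm{id}_L$. On $\iota_i(L)$ we have $d(x,\cdot)=\rho_i=1$, so these sets eventually lie in any given neighbourhood of $Z$.
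- The closed manifold $Z$ is a retract of a neighbourhood in the ambient metric space. Composing $\iota_i$ with the retraction gives $\alpha_i\colon L\to Z$ with $d(\alpha_i,\iota_i)\to0$ uniformly.
- Corollary 4 gives $\beta_i\colon Z\to X_i$ converging uniformly to the inclusion of $Z$.

Take $\delta$ from Lemma 3 for $A=Z$, decreased so that $(2N+4)\delta\le\frac12$. Fix $i$ so large that the lemma applies, that $\iota_i$ and $\beta_i$ take values within $\delta$ of $Z$, and that the maps
$$f_0=\iota_i,\qquad f_1=\beta_i\alpha_i$$
are uniformly $\delta/2$-close.

Triangulate $L\times[0,1]$, which has dimension $n+1\le N$. Send a vertex $(p,t)$ to $f_0(p)$ if $t<\frac12$, and to $f_1(p)$ otherwise. If the triangulation is fine enough, Lemma 3 extends this to a homotopy $F\colon L\times[0,1]\to U_i$.

Let the mesh tend to zero with $i$ fixed. Then $D(\Delta)\to0$ uniformly over the simplices meeting $L\times\{0,1\}$, so $F(\cdot,j)\to f_j$ uniformly for $j=0,1$. Sufficiently close maps into the closed manifold $L$ are homotopic. Hence, for a fine triangulation,
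$$\mathrm{id}_L=Rf_0\simeq RF(\cdot,0)\simeq RF(\cdot,1)\simeq Rf_1=(R\beta_i)\circ\alpha_i .$$

### Step 3: the metric on $L$

By Step 2, $\alpha_i\colon L\to Z$ induces injections on components, on fundamental groups and on homology. Since $H_n(L;\mathbb Z/2)\ne0$, we get $n\le\dim Z$. Lemma 2 now gives three cases.

- If $n=0$, then $L$ has one or two points, because $Z$ has at most two components.
- If $n=1$, then $Z$ is connected, so $L$ is a circle. Give it a $K$-invariant metric of length $2\pi$.
- If $n\ge2$, then $Z$ is connected and has finite fundamental group, by Myers' theorem. So the same is true of $L$.

In the last case, $L$ has a $K$-invariant metric of positive Ricci curvature by Berestovskii's theorem [B]. We include the short argument.

Give $L$ the quotient of a bi-invariant metric on $K$, and write $\mathfrak k=\mathfrak h\oplus\mathfrak p$ orthogonally. O'Neill's formula gives $\sec(\xi,\zeta)\ge\frac14|[\xi,\zeta]|^2$ for orthonormal $\xi,\zeta\in\mathfrak p$. Thus $\mathrm{Ric}\ge0$, and if $\mathrm{Ric}(\xi,\xi)=0$ for a unit vector $\xi\in\mathfrak p$, then $[\xi,\mathfrak p]=0$.

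For such a $\xi$, we have $\langle\xi,[\mathfrak p,\mathfrak k]\rangle=\langle[\xi,\mathfrak p],\mathfrak k\rangle=0$. Since $[\mathfrak h,\mathfrak h]\subset\mathfrak h$, the functional $\langle\xi,\cdot\rangle$ vanishes on $\mathfrak h+[\mathfrak k,\mathfrak k]$. The identity component of $K$ is transitive on $L$, so this functional extends to an invariant, closed, nowhere vanishing 1-form on $L$. The form is exact because $\pi_1(L)$ is finite. It therefore vanishes at a maximum of its primitive, which is a contradiction.

So $\mathrm{Ric}>0$. After rescaling, $\mathrm{Ric}\ge n-1$ and hence $\operatorname{diam}L\le\pi$.

By (F4) and our convention for $n=0$, the link $L$ is an $\mathsf{RCD}(n-1,n)$ space in every case. The Euclidean cone metric over $L$ induces the topology of the cone fibre. This proves (e). ∎

**Remark.** The proof also describes the slices of [CNS, Theorems C and D]. By Lemma 1, every normal curve is a $G$-translate of $\gamma$. A shortest path between nearby orbits is part of a normal curve. So for $p=\gamma(s)$ and small $\varepsilon$, in the original metric of $X$,
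$$\{y:\ d(p,y)=d(Gp,y)<\varepsilon\}=G_p\cdot\gamma\big(J\cap(s-\varepsilon,s+\varepsilon)\big).$$
This set is a fibre of the product neighbourhood given by $\Phi$, or of the open cone bundle given by (1), so it is a slice. At a singular orbit of a non-collapsed space it is homeomorphic to $C(L)$. That cone is a ray or a line if $n=0$, and is $\mathsf{RCD}(0,n+1)$ by [K, Theorem 1.1] if $n\ge1$. The further assertions in [CNS, §4] about tangent cones, such as their uniqueness, are not part of the Theorem. We neither use nor claim them.
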